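\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{case}{Case}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\Sp{{\mathbb S}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\p{\partial}
\def\ve{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Lifting of Sobolev maps over fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\Omega=(0,1)^n$ and let $\varpi:E\to N$ be a smooth fibre bundle with fibre $F$. Since a cube is contractible, every continuous map $u:\overline\Omega\to N$ has a continuous lifting, that is, a map $U:\overline\Omega\to E$ with $\varpi\circ U=u$. Given $s>0$ and $1\le p<\infty$, we say that $W^{s,p}$ has the \emph{lifting property} if every $u\in W^{s,p}(\Omega;N)$ has a lifting in $W^{s,p}(\Omega;E)$. The problem of deciding when this happens goes back to Bourgain, Brezis and Mironescu \cite{bbm} for the circle, and to Bethuel and Chiron \cite{bc} for fibrations. The following is known.
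\begin{enumerate}
\item For $\R\to\Sp^1$ the problem is solved in \cite{bbm}. Mironescu, Russ and Sire \cite{mrs} studied it in Besov spaces.
\item For a nontrivial finite covering and $n\ge2$, the lifting property holds if and only if $sp<1$ or $sp\ge2$ \cite{bc,mvs}. For infinite coverings, see \cite{bc,vs2}.
\item For fibres of positive dimension, there are results in first order spaces. The Hopf fibration $\Sp^3\to\Sp^2$ is studied in $W^{1,p}$ in \cite{bc}, and Coulomb gauges provide frames in the critical space $W^{1,n}$ \cite{uhl,helein}. We claim no novelty for these cases.
\end{enumerate}

To the best of our knowledge, the problem has remained open in fractional and higher order spaces, already for $\Sp^3\to\Sp^2$. We solve it here, for all $n$, $s$ and $p$, for a class of bundles that contains the three Hopf fibrations and the classical frame bundles. A lifting is now far from unique, and the difficulty is to choose one. Throughout, $E$ and $N$ are closed connected manifolds and the structure group is a compact Lie group.

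\medskip
The idea comes from \cite{mrs}. When $sp=n$, a circle-valued map is lifted there through its averages $u_t$, which stay near the circle for small $t$ because $u\in\mathrm{VMO}$. Jacobians in higher dimensions are reduced to this situation by slicing. We use the same mechanism quantitatively: at scale $t_j$, the averages leave a neighbourhood of $N$ only on $b_j$ balls, where $\sum b_jt_j^{n-sp}<\infty$.

When $sp\ge n$, there are finitely many such balls. We then choose the lifting of $u_t$ by parallel transport in $t$, and show that the resulting matrix field belongs to $W^{s,p}$ (Case \ref{c1}). This is a noncommutative form of Mironescu's factorization of circle-valued maps \cite{mir}. A similar gauge was used by Tao for wave maps \cite{tao}.

When $sp<n$, the exceptional balls may occur at all scales and be dense. After removing the parallel transport, we build the lifting scale by scale on the skeleta of a generic grid (Case \ref{c2}). Generic skeleta and homogeneous extensions come from approximation theory \cite{bet91,hanglin}. Finite homotopy groups are used to obtain Lipschitz bounds, as in \cite{cdmw} and in Van Schaftingen's work on traces \cite{vs}.

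There are two obstructions. One is the familiar topological singularity (Case \ref{c4}). The other occurs even for strong limits of smooth maps (Case \ref{c5}). It compares the flux of a characteristic form through a large cube with the size of its boundary, in the spirit of Bethuel's obstruction for traces \cite{bet14}. We compute the flux on slices, through averages, as is done for the Jacobian in \cite{mrs}.

\medskip
To state the results, we introduce two conditions, for integers $k\ge1$ and $m\ge2$.
\begin{itemize}
\item[$(T_k)$] The map $\varpi_*:\pi_k(E)\to\pi_k(N)$ is onto.
\item[$(H_m)$] There exist $\omega\in H^m(N;\R)$ and a smooth map $f:\T^m\to N$ such that $\varpi^*\omega=0$ and $f^*\omega\ne0$.
\end{itemize}

\begin{theorem}\label{pos}
Let $s>0$, $1\le p<\infty$ and $k=\lfloor sp\rfloor$. Then $W^{s,p}$ has the lifting property in each of the following cases:
\begin{enumerate}
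\item $sp\ge n$;
\item $sp<1$;
\item $1\le sp<n$, $(T_k)$ holds, and $\pi_i(F)$ is finite for $1\le i\le k-1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{neg}
With the same notation, the lifting property fails in each of the following cases:
\begin{enumerate}
\item $1\le sp<n$ and $(T_k)$ does not hold;
\item $m\le sp<n$ and $(H_m)$ holds.
\end{enumerate}
\end{theorem}

The classification is therefore complete whenever $(H_m)$ holds for the first $m$ such that $\pi_{m-1}(F)$ is infinite. The theorems also contain the result on finite coverings recalled above. In the next statement, $\mathrm V_\mu(\mathbb K^M)\to\mathrm{Gr}_\mu(\mathbb K^M)$, with $1\le\mu<M$, sends an orthonormal $\mu$-frame to its span. To lift a field of $\mu$-planes is to find a moving frame with the same regularity.

\begin{corollary}\label{cor}
For the following bundles, $W^{s,p}$ has the lifting property if and only if $sp\ge n$ or the indicated condition holds.
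\begin{center}
\begin{tabular}{ll}
Hopf fibrations $\Sp^{2m-1}\to\Sp^m$, $m=2,4,8$ & $sp<m$\\
Complex frames & $sp<2$\\
Quaternionic frames & $sp<4$\\
Real frames, $\mu\ge3$ and $M\ge\mu+5$ & $sp<1$ or $3\le sp<4$
\end{tabular}
\end{center}
\end{corollary}

Thus, in high dimension, the existence of real frames is lost at $sp=1$, recovered at $sp=3$, and lost again at $sp=4$.

Section \ref{back} contains background material. Theorem \ref{pos} is proved in Section \ref{spos}, and Theorem \ref{neg} and Corollary \ref{cor} in Section \ref{sneg}. Section \ref{sopen} indicates what is left open. The technical results on which the proofs rest are established in Section \ref{ana}.

\section*{Notation, framework}
\begin{enumerate}
\item We set $q:=sp$ and $k:=\lfloor q\rfloor$.
\item $N$ is embedded in $\R^d$, and $\Pi$ is the nearest point projection onto $N$. We fix $\delta>0$ such that $\Pi$ is smooth on the $2\delta$-neighbourhood of $N$.
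\item For $0<\sigma<1$, $|\cdot|_{W^{\sigma,r}}$ is the Gagliardo semi-norm.
\item Sections of bundles are continuous. We write $S\simeq S'$ if two sections are homotopic through sections.
\end{enumerate}

\section{Background on Sobolev spaces and bundles}\label{back}

\subsection{Sobolev spaces}

We use the following known facts.

\smallskip\noindent
(S1) $W^{s,p}\cap L^\infty(\Omega)$ is an algebra, stable under composition with smooth maps \cite{rs,bm01}. In particular, $W^{s,p}(\Omega;E)$ does not depend on the embedding of $E$. The elements of this algebra extend to compactly supported elements of $W^{s,p}\cap L^\infty(\R^n)$.

\smallskip\noindent
(S2) If $(s,p)\ne(1,1)$ and $0<\theta<1$, then $W^{s,p}\cap L^\infty\subset W^{\theta s,p/\theta}$ \cite{bm18}. We may then fix $\sigma\in(0,1)$ and $r\ge1$ such that $\sigma r=q$ and $W^{s,p}\cap L^\infty\subset W^{\sigma,r}$.

\smallskip\noindent
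(S3) On a cube $C=C'\times C''$, we have
$\int_{C''}|Z(\cdot,x'')|^r_{W^{\sigma,r}(C')}\,dx''\lesssim\|Z\|^r_{W^{\sigma,r}(C)}$ \cite[Section 2.5.13]{tri}.

\smallskip\noindent
(S4) In terms of Triebel--Lizorkin spaces, $W^{s,p}(\R^n)=F^s_{p,p}$ if $s\notin\N$, and $W^{s,p}(\R^n)=F^s_{p,2}$ if $s\in\N$ and $p>1$. Also, $F^s_{1,2}\subset W^{s,1}$ if $s\in\N$ \cite{tri}. Let $s>0$ and $1\le p,\kappa<\infty$. If $f_t$ has its spectrum in $B(0,C/t)$ and $\|D^lm_t\|_{L^\infty}\le C_lt^{-l}$ for all $l\ge0$, then
\begin{equation}\label{meyer}
\Big\|\int_0^1m_tf_t\,\frac{dt}t\Big\|_{F^s_{p,\kappa}}\lesssim\sup_{1/2\le\theta\le1}\big\|(2^{js}f_{2^{-j}\theta})_{j\ge0}\big\|_{L^p(\ell^\kappa)}.
\end{equation}
If $f_t=u*\eta_t$ with $\widehat\eta\in C_c^\infty(\R^n\setminus\{0\})$, the right-hand side is $\lesssim\|u\|_{F^s_{p,\kappa}}$.

\smallskip
Estimate \eqref{meyer} is Meyer's multiplier lemma \cite{meyer}. For $m_t=1$ it follows, on writing $t=2^{-j}\theta$, from the estimate for Nikolski\u\i{} decompositions \cite[Section 2.3.2]{rs}. In general, split $m_t$ into pieces $m_{t,i}$, $i\ge0$, with spectrum in $B(0,2^{i+1}/t)$ and of size $O(2^{-i(s+1)})$. The $i$-th piece contributes $O(2^{-i})$ times the right-hand side.

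\subsection{Bundles}

By the Mostow--Palais theorem \cite{bredon}, $F$ embeds equivariantly in an orthogonal representation of the structure group. Hence $E$ lies in a Euclidean vector bundle, with a metric connection whose parallel transport preserves $E$. Adding a complementary Euclidean bundle with any metric connection, we obtain the following description.

\smallskip\noindent
(B1) $E\subset N\times\R^\nu$, with fibres $E_y\subset\R^\nu$. There is a smooth $1$-form $\cA$ on $N$, with values in the antisymmetric matrices, such that $R(t)^{-1}E_{y(t)}$ is independent of $t$ whenever $R'=\cA(y)[y']R$ along a path $y(t)$ and $R$ is invertible.

\smallskip\noindent
(B2) We identify $F$ with one of the fibres. By radial parallel transport, on every small ball of $N$ we have $E_y=T(y)F$, with $T$ smooth and $O(\nu)$-valued.

\smallskip\noindent
(B3) For some $\ve_0>0$, the point of $E_y$ nearest to $z$ depends smoothly on $(y,z)$ when $\dist(z,E_y)<2\ve_0$. By (S1), $u$ has a lifting in $W^{s,p}$ as soon as there is a bounded $Z\in W^{s,p}(\Omega;\R^\nu)$ with $\dist(Z,E_u)\le\ve_0$ a.e. The same applies to continuous liftings.

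\smallskip\noindent
(B4) We recall three consequences of the homotopy lifting property \cite{hatcher}. A homotopy of the restriction of a section to a subcomplex extends to a homotopy of the section. If $h_0,h_1:Y\to X$ are homotopic and $S,S'$ are sections over $X$, then $h_0^*S\simeq h_0^*S'$ if and only if $h_1^*S\simeq h_1^*S'$. Finally, under $(T_k)$, every map into $N$ from a complex homotopy equivalent to a wedge of $k$-spheres has a lifting, whose value at one point can be prescribed.

\subsection{Averages and parallel transport}\label{aver}

Let $u\in W^{s,p}(\Omega;N)$, extended to $\R^n$ by (S1). Fix a real Schwartz function $\rho$ such that $\widehat\rho$ has compact support and equals $1$ near the origin, and set $u_t:=u*\rho_t$. Then
\begin{equation}\label{ut}
|D_x^lu_t|+t\,|D_x^l\p_tu_t|\le C_lt^{-l},\qquad l\ge0.
\end{equation}
Extend $\cA$ to a compactly supported antisymmetric form on $\R^d$, equal to $\Pi^*\cA$ on the $\delta$-neighbourhood of $N$. Define $R:\R^n\times(0,1]\to SO(\nu)$ by
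\[
\p_tR=\cA(u_t)[\p_tu_t]\,R,\qquad R(\cdot,1)=I.
\]
A point $(x,t)\in\overline\Omega\times(0,1]$ is \emph{good} if $\dist(u_t(x),N)<\delta$. At good points we set
\[
\cF(x,t):=R(x,t)^{-1}E_{\Pi(u_t(x))}.
\]
This is a bundle over the set of good points, isomorphic to a pullback of $E$. By (B1),
\begin{equation}\label{frozen}
\cF\text{ is constant on every vertical segment of good points.}
\end{equation}
After dilating $\rho$, we may assume that $t\|\nabla u_t\|_{L^\infty}$ is as small as we wish. By (B2) and the bound $|\nabla_xR|\lesssim1/t$ of Lemma \ref{gauge}, there is then a constant $L$ with the following property. If $C$ is a box with sides at most $t$ and $C\times\{t\}$ consists of good points, then
\begin{equation}\label{triv}
\cF(x,t)=T(x)F\ \text{ on }C,\quad\text{with }T:C\to O(\nu)\text{ an }L/t\text{-Lipschitz map.}
\end{equation}

\section{Positive cases}\label{spos}

When $(s,p)\ne(1,1)$, Lemma \ref{gauge} shows that $u_t\to u$ and $R(\cdot,t)\to R_0$ a.e.\ as $t\to0$, with $R_0\in W^{s,p}(\Omega;SO(\nu))$.

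\begin{case}\label{c1}
{\it Range.} $q\ge n$.

\noindent{\it Conclusion.} The lifting property holds.
\end{case}
\begin{proof}
If $s=p=1$, then $n=1$ and $u$ is continuous on $\overline\Omega$. We approximate a continuous lifting uniformly by a smooth map and use (B3).

Otherwise, the integers $b_j$ of Lemma \ref{count} satisfy $\sum b_j<\infty$. So there is $t_*>0$ such that all points with $t\le t_*$ are good. The smooth bundle $\cF(\cdot,t_*)$ over $\overline\Omega$ has a smooth section $V$. By \eqref{frozen}, $R(x,t)V(x)\in E_{\Pi(u_t(x))}$ for $t\le t_*$. Letting $t\to0$, we find that $(u,R_0V)$ is a lifting in $W^{s,p}$.
\end{proof}

\begin{case}\label{c2}
{\it Range.} $q<n$ and $(s,p)\ne(1,1)$. If $k\ge1$, we assume that $(T_k)$ holds and that $\pi_i(F)$ is finite for $1\le i\le k-1$.

\noindent{\it Conclusion.} The lifting property holds.
\end{case}
\begin{proof}
Take $Q$, $t_j$, $A_j$ and $V_j$ as in Proposition \ref{main}. Two cubes of $A_j$ either meet or are at distance at least $t_j$, so $V_j$ is $C/t_j$-Lipschitz on $A_j$. By Lipschitz extension and mollification, we find smooth maps $\widetilde V_j$ on $\R^n$ such that
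\[
|\widetilde V_j-V_j|\le\ve_0\ \text{ on }A_j,\qquad|D^l\widetilde V_j|\le C_lt_j^{-l}\ \text{ for }l\ge0.
\]
Choose smooth cutoffs $0\le\theta_j\le1$, equal to $1$ on $Q\setminus A_j$, with $|D^l\theta_j|\le C_lt_j^{-l}$ and $|\supp\theta_j|\lesssim|Q\setminus A_j|$. Set
\[
W_0:=0,\qquad W_{j+1}:=(1-\theta_j)W_j+\theta_j\widetilde V_{j+1}.
\]
We have $|W_j-V_j|\le\ve_0$ on $A_j$, by induction on $j$. Indeed, $A_0=\emptyset$; and if $x\in A_{j+1}$ and $\theta_j(x)<1$, then $x\in A_j$ and $V_{j+1}(x)=V_j(x)$.

The $W_j$ are uniformly bounded. By induction on $l\ge1$, Leibniz' rule gives
\[
\|D^lW_{j+1}\|_{L^\infty}\le\|D^lW_j\|_{L^\infty}+C_lt_{j+1}^{-l},
\]
and hence $|D^lW_j|\lesssim t_j^{-l}$. Since $W_{j+1}-W_j$ vanishes outside $\supp\theta_j$, Lemma \ref{sum} shows that $W:=\lim W_j$ belongs to $W^{s,p}\cap L^\infty$.

By the Borel--Cantelli lemma, a.e.\ $x\in\Omega$ lies outside $\supp\theta_j$ for large $j$. For such $x$ and $j$, we have $x\in A_j$ and $W(x)=W_j(x)$, so that
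\[
\dist\big(R(x,t_j)W(x),E_{\Pi(u_{t_j}(x))}\big)\le\ve_0.
\]
Letting $j\to\infty$, we see that (B3) applies to $Z:=R_0W$.
\end{proof}

\begin{case}\label{c3}
{\it Range.} $s=p=1$, $n\ge2$, and $(T_1)$ holds.

\noindent{\it Conclusion.} The lifting property holds.
\end{case}
\begin{proof}
We use the averaging argument of Hardt and Lin \cite{hl}. By $(T_1)$, $F$ is connected. Let $D\subset\R^d$ be a neighbourhood of $N$ made of small cubes of a grid. The bundle $y\mapsto E_{\Pi(y)}$ has a Lipschitz section over the edges of $D$. Lemma \ref{homog} extends it to a section $S$ over $D\setminus\Gamma$, where $\Gamma$ is a union of planes of codimension $2$, with $|\nabla S|\lesssim1/\dist(\cdot,\Gamma)$.

Cutting according to the distance to $\Gamma$, we write $S=\sum_{j\ge0}S^j$, where $S^j$ is bounded, $C2^j$-Lipschitz, and supported in a set of measure $\lesssim4^{-j}$. For small $c>0$, Fubini's theorem gives
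\[
\int_{|b|<c}\|S^j(u+b)\|_{W^{1,1}(\Omega)}\,db\lesssim2^{-j}\big(1+\|\nabla u\|_{L^1}\big).
\]
Hence $Z:=S(u+b)\in W^{1,1}$ for a.e.\ small $b$, and (B3) applies.
\end{proof}

\section{Negative cases}\label{sneg}

\begin{case}\label{c4}
{\it Range.} $1\le q<n$, and $(T_k)$ does not hold.

\noindent{\it Conclusion.} The lifting property fails.
\end{case}
\begin{proof}
Fix $y_0\in N$ and points $e_1,\dots,e_J$, one in each component of $E_{y_0}$. Since $E$ is connected, none of the maps $\pi_k(E,e_i)\to\pi_k(N,y_0)$ is onto. Choose $g_i:\Sp^k\to N$ outside the image of the $i$-th one. Then $g_1\vee\dots\vee g_J$ has no continuous lifting.

Let $P$ be the cube $[0,1]^{k+1}$ with $J$ interior points removed. It is homotopy equivalent to a wedge of $J$ spheres of dimension $k$. So there is a map $g:P\to N$ with no continuous lifting. We may take $g$ smooth, and homogeneous of degree $0$ near each removed point. Set $u(x):=g(x_1,\dots,x_{k+1})$. Since $q<k+1$, a dyadic decomposition around the singular set and Lemma \ref{sum} give $u\in W^{s,p}$.

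Suppose that $U=(u,Z)$ is a lifting in $W^{s,p}$. Let $Y$ be a compact $k$-dimensional polyhedron in the interior of $P$ which is a deformation retract of $P$. View it as a subset of $\Omega$ by fixing the other coordinates. We claim that $u$ has a continuous lifting on some small translate $Y+a$. This implies that $g$ lifts on $P$, a contradiction.

If $s=p=1$, then $Y$ is a graph and $U$ is continuous on almost every small translate of it. Otherwise, apply Lemma \ref{count} to $U$ and $E$, with a small threshold $\delta'$. For a.e.\ small $a$ and all small $t$, we get $\dist(U_t,E)<\delta'$ on $Y+a$. Moreover, $u_t\to u$ uniformly on $Y+a$. Thus $\dist(Z_t,E_u)\le\ve_0$ there for small $t$, and the claim follows from (B3).
\end{proof}

\begin{case}\label{c5}
{\it Range.} $m\le q<n$, and $(H_m)$ holds.

\noindent{\it Conclusion.} Some strong $W^{s,p}$ limit of smooth $N$-valued maps has no lifting in $W^{s,p}$.
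\end{case}
\begin{proof}
Take $\sigma$ and $r$ as in (S2), and view $f$ as a periodic map on $\R^m$. Choose $\psi\in C_c^\infty(\Omega;\R^m)$ such that $\psi(x)=(2x_i-1/2)_{1\le i\le m}$ on $(1/4,3/4)^n$. For large $K$, set $v_K:=f(K\psi)$. Since $|D^lv_K|\lesssim K^l$, we have
\[
\|v_K-f(0)\|_{W^{s,p}(\R^n)}\lesssim K^s.
\]
Let $(v_K,Z)$ be a lifting in $W^{\sigma,r}$. We apply Lemma \ref{flux}, after rescaling, to the $m$-dimensional slices of $(1/4,3/4)^n$. By (S3) and the boundedness of $Z$,
\begin{equation}\label{low}
|Z|^r_{W^{\sigma,r}(\Omega)}\gtrsim K^{q-m}K^{m+1}=K^{q+1}.
\end{equation}

Let $K_j:=2^jK_0$ and define $\ell_j$ by $\ell_j^{n-q}=K_j^{-q-1}$. If $K_0$ is large, $\Omega$ contains disjoint cubes $x_j+\ell_j\Omega$. Set
\[
u(x):=f(0)+\sum_{j\ge0}\Big[v_{K_j}\Big(\frac{x-x_j}{\ell_j}\Big)-f(0)\Big].
\]
The $j$-th term has $W^{s,p}$ norm $\lesssim(\ell_j^{n-q}K_j^q)^{1/p}=K_j^{-1/p}$. So $u$ is the limit in $W^{s,p}$ of the partial sums, which are smooth and $N$-valued. A lifting $(u,Z)$ in $W^{s,p}$ would belong to $W^{\sigma,r}$. But \eqref{low} gives $|Z|^r_{W^{\sigma,r}}\gtrsim\sum_j\ell_j^{n-q}K_j^{q+1}=\infty$.
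\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In the first three lines, take respectively $m$ as given, $m=2$ and $m=4$. Then $F$ is $(m-2)$-connected, $\pi_{m-1}(F)=\Z$, and $E$ is $m$-connected. Hence $N$ is $(m-1)$-connected and $\pi_m(N)=\Z$. Theorem \ref{pos} applies when $q<m$. By the Hurewicz theorem, some $\omega\in H^m(N;\R)$ is nonzero on a sphere. Since $H^m(E;\R)=0$ and there is a map $\T^m\to\Sp^m$ of degree one, $(H_m)$ holds.

In the last line, $E$ is $4$-connected and $F=O(\mu)$. Thus $\pi_k(N)\cong\pi_{k-1}(O(\mu))$ equals $\Z/2$, $\Z/2$ and $0$ for $k=1,2,3$. So $(T_1)$ and $(T_2)$ fail, while Theorem \ref{pos} applies for $k=3$. Finally, let $\omega$ be the first Pontryagin class of the tautological bundle. It vanishes on $E$. There is a real bundle of rank $3$, and hence one of rank $\mu$, over $\Sp^4$ with nonzero Pontryagin class. It is induced by a map $\Sp^4\to N$, because $E$ is $4$-connected. This gives $(H_4)$.
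\end{proof}

\section{Open cases}\label{sopen}

\begin{case}
{\it Range.} $2\le q<n$, $(T_k)$ holds, $\pi_i(F)$ is infinite for some $1\le i\le k-1$, and $(H_m)$ fails for every $m\le q$.

\noindent{\it Discussion.} None of the bundles in Corollary \ref{cor} falls in this range. The trivial bundle $N\times\Sp^1$ does, and it has the lifting property. So the finiteness assumption in Theorem \ref{pos} is not necessary in general. We do not have a criterion covering all such bundles.
\end{case}

\section{Analysis of the averages and of their liftings}\label{ana}

In this section, $\lambda\ge2$ is an integer and $t_j:=\lambda^{-j}$.

\subsection{The exceptional set}

\begin{lemma}\label{count}
Let $(s,p)\ne(1,1)$ and $\delta>0$. Let $u\in W^{s,p}\cap L^\infty(\R^n)$ take its values in a compact set $N$ a.e.\ in $\Omega$, and set
\[
H_j:=\{x\in\overline\Omega;\ \dist(u_t(x),N)\ge\delta\text{ for some }t\in[t_{j+1},t_j]\}.
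\]
Then $H_j$ is covered by $b_j$ balls of radius $t_j$, with $\sum b_jt_j^{n-q}<\infty$. If $Y$ is a compact polyhedron of dimension at most $q$, then for a.e.\ $a$ the set $Y+a$ meets only finitely many $H_j$.
\end{lemma}
\begin{proof}
By (S2), $u\in W^{\sigma,r}$, and therefore
\[
\int_0^1\|u_t-u\|_{L^r}^r\,\frac{dt}{t^{q+1}}<\infty.
\]
Take a maximal $t_j$-separated subset $\{x_i\}$ of $H_j$, with $b_j$ elements, and corresponding times $\tau_i\in[t_{j+1},t_j]$. By \eqref{ut}, for a small constant $c$ we have $\dist(u_t(x),N)\ge\delta/2$ when $|x-x_i|\le ct_{j+1}$ and $(1-c)\tau_i\le t\le\tau_i$. At almost all such points with $x\in\Omega$, we get $|u_t(x)-u(x)|\ge\delta/2$. These regions are disjoint, so
\[
b_jt_j^{n-q}\le C_\lambda\int_{t_{j+1}/2}^{t_j}\|u_t-u\|_{L^r}^r\,\frac{dt}{t^{q+1}}.
\]
Summing over $j$ proves the first assertion. The set of $a$ for which $Y+a$ meets $H_j$ has measure $\lesssim b_jt_j^{n-\dim Y}$. The second assertion follows by Borel--Cantelli.
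\end{proof}

\subsection{Regularity of the parallel transport}

\begin{lemma}\label{gauge}
Let $(s,p)\ne(1,1)$, and let $R$ be as in Section \ref{aver}. Then $|D_x^lR|\le C_lt^{-l}$ for all $l$. As $t\to0$, $u_t\to u$ and $R(\cdot,t)\to R_0$ a.e., with $R_0-I\in W^{s,p}(\R^n)$.
\end{lemma}
\begin{proof}
Set $M:=\cA(u_t)[\p_tu_t]$, so that $|D_x^lM|\lesssim t^{-l-1}$. For $|\alpha|=l\ge1$,
\[
\p_t(R^{-1}\p^\alpha R)=R^{-1}\big(\p^\alpha(MR)-M\p^\alpha R\big).
\]
The right-hand side contains only derivatives of $R$ of order less than $l$. By induction it is $O(t^{-l-1})$. Since $R$ is orthogonal, integration from $t=1$ gives the first assertion.

We have $t\p_tu_t=u*\eta_t$ with $\widehat\eta\in C_c^\infty(\R^n\setminus\{0\})$. Hence $\|\p_tu_t\|_{L^p}\lesssim t^{s-1}$ and $\int_0^1|\p_tu_t|\,dt\in L^p$. This gives the two limits, a.e.\ and in $L^p$, and
\[
R_0-I=-\int_0^1\cA(u_t)[u*\eta_t]\,R\,\frac{dt}t.
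\]
The entries of $\cA(u_t)$ and $R$ satisfy the bounds required of $m_t$ in \eqref{meyer}. So (S4) completes the proof, unless $p=1$ and $s\ge2$ is an integer.

Consider this last case. By (S2) and what precedes, $u$ and $R_0-I$ belong to $W^{a,s/a}$ for $1\le a\le s-1$. Set
\[
\Theta_i:=R^{-1}\big(\p_iR-\cA(u_t)[\p_iu_t]R\big).
\]
A direct computation gives
\[
\p_t\Theta_i=R^{-1}\mathcal K(u_t)[\p_iu_t,\p_tu_t]\,R,\qquad\text{where }\mathcal K:=d\cA-\cA\wedge\cA.
\]
We apply \eqref{meyer} in $F^{s-1}_{1,2}$, with $f_t$ the components of $\p_iu_t\otimes(u*\eta_t)$. By H\"older's inequality and the maximal theorem, its right-hand side is bounded by
\[
C\,\big\|\sup_t|\nabla u_t|\big\|_{L^s}\,\|u\|_{F^{s-1}_{s/(s-1),2}}\lesssim\|u\|_{W^{1,s}}\|u\|_{W^{s-1,s/(s-1)}}.
\]
The same H\"older inequality shows that $\int_0^1\|\p_t\Theta_i\|_{L^1}\,dt<\infty$. As $\Theta_i(\cdot,1)\in W^{s-1,1}$, we find that $\Theta_i(\cdot,t)$ converges in $L^1$ to some $\Theta_i^0\in W^{s-1,1}$, and that
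\begin{equation}\label{dR}
\p_iR_0=\cA(u)[\p_iu]\,R_0+R_0\Theta_i^0.
\end{equation}
This identity shows that $\Theta_i^0\in L^s$. The Gagliardo--Nirenberg inequality then gives $D^b\Theta_i^0\in L^{s/(b+1)}$ for $0\le b\le s-1$. The same integrability holds for $D^b(\cA(u)[\p_iu])$, by the chain rule. Since $D^aR_0\in L^{s/a}$ for $0\le a\le s-1$, all derivatives of order $s-1$ of the right-hand side of \eqref{dR} belong to $L^1$.
\end{proof}

\subsection{Three elementary constructions}

\begin{lemma}\label{sum}
Let $g_j\in C^\infty(\R^n)$ satisfy $|D^lg_j|\le C_lt_j^{-l}$ for all $l\ge0$, and $\sum t_j^{-q}|\supp g_j|<\infty$. Then $\sum g_j\in W^{s,p}$.
\end{lemma}
\begin{proof}
Let $\chi_j$ be the characteristic function of $\supp g_j$. If $s\in\N$ and $l\le s$, then $\sum|D^lg_j|\lesssim\sup_jt_j^{-s}\chi_j$, and this function is in $L^p$.

If $s\notin\N$, fix an integer $l>s$ and set $\alpha_j:=t_j^{-s}\|\chi_j\|_{L^p}$, so that $(\alpha_j)\in\ell^p$. The differences of order $l$ satisfy $\|\Delta_h^lg_j\|_{L^p}\lesssim\min(1,|h|/t_j)^l\,t_j^s\alpha_j$. Hence, for $|h|\le t_i$,
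\[
t_i^{-s}\Big\|\Delta_h^l\sum_jg_j\Big\|_{L^p}\lesssim\sum_j\lambda^{-\min(s,l-s)|i-j|}\alpha_j.
\]
The right-hand side is in $\ell^p$ as a function of $i$. Thus $\sum g_j\in B^s_{p,p}=W^{s,p}$.
\end{proof}

\begin{lemma}\label{lip}
Let $\tau=[0,1]^i$ with $i\ge1$, and let $L>0$. There is $L'$ such that every continuous $h:\tau\to F$ which is $L$-Lipschitz on $\p\tau$ agrees on $\p\tau$ with an $L'$-Lipschitz map $h':\tau\to F$. If $\pi_i(F)$ is finite, $h'$ can be chosen homotopic to $h$ relative to $\p\tau$.
\end{lemma}
\begin{proof}
By the Arzel\`a--Ascoli theorem, the set of possible boundary values contains a finite $\ve$-net $\{g_\alpha\}$ for the uniform distance. Each relative homotopy class of extensions of $g_\alpha$ contains a Lipschitz map. If $\pi_i(F)$ is finite, there are finitely many classes, and we fix such a map in each. Otherwise we fix one Lipschitz extension.

Given $h$, choose $g_\alpha$ close to $h|_{\p\tau}$. Join the two maps on a collar of $\p\tau$, by projecting their linear interpolation onto $F$, and fill the remaining cube with one of the fixed extensions. Attaching the collar induces a bijection between relative homotopy classes, which proves the last assertion.
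\end{proof}

\begin{lemma}\label{homog}
Let $A\subset D$ be finite unions of closed cubes of a grid of side $t$. Let $\cF$ be a bundle over $D$ that has the form \eqref{triv} on each cube. Let $V$ be a section over the union of $A$ and the $k$-skeleton of $D$, which is $L/t$-Lipschitz on each face. Denote by $\Gamma$ the set of points having at least $k+1$ coordinates halfway between consecutive grid values.

Then $V$ extends to $A\cup(D\setminus\Gamma)$, in such a way that on each cube its local Lipschitz constant at $x\notin\Gamma$ is at most $L_1/\dist(x,\Gamma)$. Here $L_1\ge1$ depends only on $L$, $F$ and the dimension.
\end{lemma}
\begin{proof}
Consider, by increasing dimension, the faces $\tau\not\subset A$ of dimension greater than $k$. Write $x\in\tau\setminus\Gamma$ as $c+\theta(x^*-c)$, where $c$ is the centre of $\tau$, $x^*\in\p\tau$ and $0<\theta\le1$. Set $V(x):=T(x)T(x^*)^{-1}V(x^*)$. The map $x\mapsto x^*$ has local Lipschitz constant $\lesssim1/\theta$, and $\dist(x,\Gamma)=\theta\dist(x^*,\Gamma)$. The estimate follows by induction.
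\end{proof}

\subsection{Sections at all scales}

\begin{proposition}\label{main}
Under the assumptions of Case \ref{c2}, there exist $\lambda$, a cube $Q\supset\overline\Omega$, sets $A_j$ with $A_0=\emptyset$, and continuous maps $V_j:A_j\to\R^\nu$, with the following properties.
\begin{itemize}
\item[(a)] $A_j$ is a union of closed cubes of the subdivision of $Q$ into cubes of side $t_j$, and $V_j$ is $1/t_j$-Lipschitz on each of them.
\item[(b)] If $x\in A_j\cap\overline\Omega$, then $(x,t_j)$ is good and $V_j(x)\in\cF(x,t_j)$.
\item[(c)] $V_{j+1}=V_j$ on $A_j\cap A_{j+1}$.
\item[(d)] $\sum t_j^{-q}|Q\setminus A_j|<\infty$.
\end{itemize}
\end{proposition}
\begin{proof}
The integer $\lambda\ge3$ is odd and will be fixed in Step 4.

\smallskip\noindent
{\it Step 1. Choice of the grid.} Extend the restrictions of $u_t$ and $R$ to $\overline\Omega$, and the sets $H_j$ of Lemma \ref{count}, to $[-1,2]^n$ by reflection across the faces of $\Omega$. Properties \eqref{frozen}, \eqref{triv} and the conclusions of Lemma \ref{count} are preserved.

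For $a\in[0,1]^n$, divide $Q:=a+[-1,1]^n$ into closed cubes of side $t_j$, called $j$-cubes. Let $X^i_j$ be the union of their $i$-dimensional faces, with $X_j^{-1}:=\emptyset$. A $j$-cube $C$ is \emph{clean} if
\[
C\cap H_j=\emptyset\qquad\text{and}\qquad C\cap X_{j+1}^{k-1}\cap H_i=\emptyset\ \text{ for all }i>j.
\]
Let $D_j$ be the union of the clean $j$-cubes, and let $c_j$ be the number of the other $j$-cubes.

For $i\ge j$, a ball of radius $t_i$ meets a bounded number of $j$-cubes. It meets $X^{k-1}_{j+1}$ only for $a$ in a set of measure at most $C_\lambda(t_i/t_j)^{n-k+1}$. Therefore
\[
\int_{[0,1]^n}\sum_jc_jt_j^{n-q}\,da\le C_\lambda\sum_ib_it_i^{n-q}\sum_{j\le i}(t_i/t_j)^{q-k+1}<\infty.
\]
Using also Lemma \ref{count}, we fix $a$ such that $\sum c_jt_j^{n-q}<\infty$ and each $X_j^k$ meets only finitely many $H_i$.

Set $\cF_j:=\cF(\cdot,t_j)$ on $D_j$. On each $X_j^k$, the bundle $\cF(\cdot,t)$ is defined and independent of $t$ for small $t$; we call it $\cF_\infty$. By \eqref{frozen},
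\begin{equation}\label{agree}
\cF_j=\cF_{j+1}\ \text{ on }D_j\cap D_{j+1},\qquad\cF_j=\cF_\infty\ \text{ on }D_j\cap X^{k-1}_{j+1}.
\end{equation}

\noindent
{\it Step 2. Reference sections.} The purpose of this step is to fix the homotopy classes of the $V_j$. If $k=0$, all assertions below about $(k-1)$-skeleta are void, and $\widetilde S_j$ is any section of $\cF_j$ over the finite set $D_j\cap X^0_{j+1}$. Assume that $k\ge1$.

The skeleton $X_j^k$ is homotopy equivalent to a wedge of $k$-spheres, and over it $\cF_\infty$ is isomorphic to a pullback of $E$. By $(T_k)$ and (B4), $\cF_\infty$ has a section $S_j$ over $X_j^k$ whose value at the vertex $a$ does not depend on $j$. The inclusion $X_j^{k-1}\subset X_j^k$ is homotopic to the constant $a$. Hence, by (B4),
\begin{equation}\label{SS}
S_j\simeq S_{j+1}\quad\text{on }X_j^{k-1}.
\end{equation}

We claim that $\cF_j$ has a section $\widetilde S_j$ over $D_j\cap X_{j+1}^k$ which equals $S_{j+1}$ on $D_j\cap X_{j+1}^{k-1}$. Let $\tau\subset D_j$ be a $k$-face of a $(j+1)$-cube. For small $t$, the $k$-sphere $\Sigma:=\p(\tau\times[t,t_j])$ consists of good points. By \eqref{frozen}, $(x,t')\mapsto S_{j+1}(x)$ is a section of $\cF$ over the disc
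\[
\Delta:=(\tau\times\{t\})\cup(\p\tau\times[t,t_j]).
\]
By $(T_k)$, $\cF$ has a section over $\Sigma$ that agrees with it at one point of $\Delta$. The two sections are homotopic over the contractible set $\Delta$, so the first one extends to $\Sigma$. Its restriction to $\tau\times\{t_j\}$ defines $\widetilde S_j$ on $\tau$. This proves the claim.

\smallskip\noindent
{\it Step 3. The induction.} We construct $A_j\subset D_j$ and sections $V_j$ of $\cF_j$ over $A_j$ that satisfy (a), (c) and
\begin{equation}\label{ind}
V_j\simeq S_j\quad\text{on }A_j\cap X_j^{k-1}.
\end{equation}
Start with $A_0=\emptyset$, and suppose that $A_j$ and $V_j$ are given.

By \eqref{SS}, \eqref{ind} and (B4), the restriction of $\widetilde S_j$ to $D_j\cap X_j^k$ is homotopic to a section that equals $V_j$ on $A_j\cap X_j^{k-1}$. We modify this section on the $i$-faces not contained in $A_j$, successively for $i=1,\dots,k$. To do so, we rescale the face and apply Lemma \ref{lip} in the trivialization \eqref{triv}. For $i\le k-1$, the group $\pi_i(F)$ is finite, so the modification is a homotopy relative to the boundary of the face. We extend this homotopy to the faces of higher dimension, keeping it stationary on $A_j\cap X_j^{k-1}$. For $i=k$ we only keep the boundary values, and on the $k$-faces contained in $A_j$ we use $V_j$.

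We obtain an extension $V'$ of $V_j$ to $A_j\cup(D_j\cap X_j^k)$, which is $C/t_j$-Lipschitz on each face and satisfies
\begin{equation}\label{coarse}
V'\simeq\widetilde S_j\quad\text{on }D_j\cap X_j^{k-1}.
\end{equation}
Lemma \ref{homog} extends $V'$ to $A_j\cup(D_j\setminus\Gamma)$. The resulting constant $L_1$ depends neither on $j$, nor on $a$, nor on $\lambda$.

Next we show that the homotopy class is preserved on the finer skeleton. Since $\lambda$ is odd, $X_{j+1}^k$ does not meet $\Gamma$: its points have at least $n-k$ coordinates on the finer grid, whereas points of $\Gamma$ have at least $k+1$ coordinates off it. Thus $V'$ and $\widetilde S_j$ are both defined on $Y':=D_j\cap X_{j+1}^k$.

By cellular approximation for the $j$-cubes, the inclusion of $Y:=D_j\cap X^{k-1}_{j+1}$ in $D_j$ is homotopic to a map into $D_j\cap X_j^{k-1}$. This homotopy is defined on a complex of dimension at most $k$, and its two ends take values in $Y'$. Since $Y'$ is the $k$-skeleton of $D_j$ for the finer subdivision, the homotopy can be pushed into $Y'$ without changing its ends. By \eqref{coarse} and (B4),
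\begin{equation}\label{fine}
V'\simeq\widetilde S_j=S_{j+1}\quad\text{on }Y.
\end{equation}

Let $A_{j+1}$ be the union of the clean $(j+1)$-cubes $C'\subset D_j$ such that either $C'\subset A_j$ or $\dist(C',\Gamma)\ge L_1t_{j+1}$. Let $V_{j+1}$ be the restriction of $V'$ to $A_{j+1}$. By \eqref{agree} it is a section of $\cF_{j+1}$. It satisfies (a) by Lemma \ref{homog}, (c) by construction, and \eqref{ind} by \eqref{fine}. Property (b) is clear.

\smallskip\noindent
{\it Step 4. Counting.} Let $e_j$ be the number of $j$-cubes not contained in $A_j$. The set $\Gamma$ has codimension $k+1$. So a $j$-cube contains at most $C_1\lambda^{n-k-1}$ of the $(j+1)$-cubes at distance less than $L_1t_{j+1}$ from $\Gamma$, with $C_1$ independent of $\lambda$. Hence
\[
e_{j+1}\le c_{j+1}+\lambda^nc_j+C_1\lambda^{n-k-1}e_j.
\]
Since $q<k+1$, we may fix the odd integer $\lambda$ so that $C_1\lambda^{q-k-1}\le1/2$. Then
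\[
e_{j+1}t_{j+1}^{n-q}\le\tfrac12\,e_jt_j^{n-q}+c_{j+1}t_{j+1}^{n-q}+\lambda^qc_jt_j^{n-q}.
\]
By Step 1, $\sum e_jt_j^{n-q}<\infty$, which is (d).
\end{proof}

\subsection{A flux estimate}

\begin{lemma}\label{flux}
Assume $(H_m)$, and let $0<\sigma<1$ and $\sigma r=q\ge m$. There is $c>0$ such that, for large $K$, every $Z\in W^{\sigma,r}((0,K)^m;\R^\nu)$ with $Z(x)\in E_{f(x)}$ a.e.\ satisfies $|Z|^r_{W^{\sigma,r}}\ge cK^{m+1}$.
\end{lemma}
\begin{proof}
Consider the closed submanifold $\mathcal E:=\{(x,z)\in\T^m\times\R^\nu;\ z\in E_{f(x)}\}$. The class of $dx:=dx_1\wedge\dots\wedge dx_m$ in $H^m(\T^m;\R)$ is a multiple of $f^*\omega$. As $\varpi^*\omega=0$, the form $dx$ is exact on $\mathcal E$, and hence on a tubular neighbourhood of $\mathcal E$. Cutting off a primitive, we obtain a compactly supported $(m-1)$-form $\beta$ on $\T^m\times\R^\nu$ and a number $\ve>0$ such that the bounded closed form
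\[
\Xi:=dx-d\beta
\]
vanishes where $\dist(z,E_{f(x)})<2\ve$.

Let $Z_t$ be the convolution of $Z$, at scale $t$, with a mollifier supported in the unit ball. For $x\in(1,K-1)^m$ and $0<t\le1$, set $G(x,t)=G_t(x):=(x,Z_t(x))$. Then $|DG|\lesssim1/t$, and Jensen's inequality gives
\begin{equation}\label{J}
\int_0^1\int_{(1,K-1)^m}|Z_t-Z|^r\,dx\,\frac{dt}{t^{q+1}}\lesssim|Z|^r_{W^{\sigma,r}}.
\end{equation}
For a.e.\ $x$, the form $G^*\Xi$ vanishes at $(x,t)$ unless $|Z_t(x)-Z(x)|\ge2\ve$.

Moreover, $G^*\Xi=0$ on $[2,K-2]^m\times(0,t_*]$ for some $t_*>0$. Indeed, suppose that $\dist(Z_t(x),E_{f(x)})\ge2\ve$ at a point $(x,t)$ with $t$ small. This distance then stays above $\ve$ on a ball of radius comparable to $t$. That ball contributes $\gtrsim t^{m-q}\ge1$ to the convergent integral \eqref{J}, which cannot happen for arbitrarily small $t$.

Choose $\zeta\in C_c^\infty((2,K-2)^m)$ with $0\le\zeta\le1$, $|\nabla\zeta|\lesssim1/K$ and $\int\zeta\ge(K/2)^m$. Stokes' formula on $(2,K-2)^m\times(t_*,1)$ and \eqref{J} yield
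\[
\Big|\int\zeta\,G_1^*\Xi\Big|=\Big|\iint d\zeta\wedge G^*\Xi\Big|\lesssim\frac1K\int_0^1\int_{(1,K-1)^m}|Z_t-Z|^r\,dx\,\frac{dt}{t^m}\lesssim\frac1K\,|Z|^r_{W^{\sigma,r}}.
\]
On the other hand,
\[
\int\zeta\,G_1^*\Xi=\int\zeta\,dx+\int d\zeta\wedge G_1^*\beta\ge(K/2)^m-CK^{m-1}.
\]
The two estimates give the conclusion for large $K$.
\end{proof}

\end{document}
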